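# The diameter of Rauzy classes: a sharp quantitative Kontsevich–Zorich–Boissy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kontsevich–Zorich–Boissy theorem decides when two permutations are connected by Rauzy moves. We determine, up to absolute constants, how many moves are needed. A Rauzy class or extended Rauzy class of genus $g$ on $n$ letters has diameter $\Theta(n+g\log g)$, unless it is hyperelliptic, in which case the diameter is $\Theta(n)$. If inverse moves are forbidden, every Rauzy class has diameter $\Theta(ng)$.

## 1. Introduction

We write a permutation as two orderings $(\text{top}/\text{bottom})$ of $n$ letters. The two occurrences of a letter are its *ends*. The permutation is *irreducible* if no proper nonempty prefixes of the rows have the same set of letters.

The Rauzy move $T$ removes the last entry of the bottom row and reinserts it in that row just after the last letter of the top row, which is called the *winner*. The move $B$ is the same with the rows exchanged. A *Rauzy class* is an orbit of irreducible permutations, taken up to renaming letters. *Extended* classes also allow the left–right mirror images of these moves.

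A class determines a genus $g$ and a list of $n-2g+1$ singularities. Singularities of order zero are *marked points*. The class is *primitive* if it has no marked point, except possibly at the left endpoint. In that case $2g\le n\le 4g-2$. A class is *hyperelliptic* if its associated primitive class is one of the exceptional classes $\mathrm{Id}$, $\mathrm{Id}'$ of [DS]. This includes genus one.

There are three natural ways to measure a path.

* The *graph distance* counts moves and inverse moves.
* The *directed distance* allows only forward moves.
* The *alternation distance* counts *runs*, that is, powers $T^j$ and $B^j$.

### Previous results

Kontsevich and Zorich [KZ] classified extended Rauzy classes, and Boissy [Bo] classified Rauzy classes. Combinatorial proofs were given by Fickenscher [Fi] and by De Mourgues and Sportiello [DS]. The latter paper defines the graph and alternation distances and lists diameter bounds among the goals of the theory.

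The strongest quantitative result I know is due to De Mourgues [DM]. For classes without marked points, he proved that the alternation diameter is $\Theta(n)$ and gave a quadratic algorithm for finding paths. A run equals fewer than $n$ forward moves, so this bounds the graph and directed diameters by $O(n^2)$. For non-hyperelliptic primitive classes, counting vertices gives the lower bound $\Omega(n\log n)$; see the cardinality estimate in [DS, §1.5].

### New results

We close both gaps, and they close at opposite ends. All implied constants are absolute, and $n\ge3$.

**Theorem A.** *Let $C$ be a Rauzy class or an extended Rauzy class of genus $g$ on $n$ letters. Its diameter for the graph distance is*
$$\Theta(n)\ \text{ if $C$ is hyperelliptic},\qquad \Theta(n+g\log g)\ \text{ otherwise}.$$

**Theorem B.** *Every Rauzy class of genus $g$ on $n$ letters has directed diameter $\Theta(ng)$.*

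Theorem A strengthens the classification theorem as follows. Two primitive non-hyperelliptic permutations with the same cycle and sign invariants are joined by $O(n\log n)$ moves and inverse moves, and this order is optimal in every such class. In particular, every primitive class has diameter $\Theta(\log|C|)$, the smallest order possible for a graph of bounded degree.

The main work is the upper bound in Theorem A. We sort a permutation using $O(g)$ operations called slides, each of which naively costs $O(g)$ moves. We then use the part already sorted to store the unsorted part as a binary tree inside the Rauzy class. This lets us perform $k$ slides in $O(g+k\log k)$ moves, where $k$ is proportional to the size of the sorted part.

Lemma 1 is the boosted dynamics of [DS]; see also [Fi]. Switches and normal forms made of reversed blocks come from [Fi]. Our slides are related to Boissy's sliding move, studied in [DM]. The trees are maintained by the splaying method of Sleator and Tarjan [ST].

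### Quoted facts

The first letters of the rows never change under $T$ and $B$. We call them $A$ (top) and $Z$ (bottom). A permutation is *standard* if it has the form $(AuZ/ZvA)$. We write $\bar u$ for the reverse of a word $u$.

**(F1)** [Ra], [DS, Appendix C]. The classes $\mathrm{Id}_m$ and $\mathrm{Id}'_m$ have $2^{m-1}-1$ and $2^{m-2}+m-2$ elements. Each contains exactly one standard permutation, respectively $(AuZ/Z\bar uA)$ and $(AuxZ/Z\bar uxA)$, where $x$ is a letter.

**(F2)** [KZ], [Bo], [DS, §1.6]. The *sign* of a permutation is the sign of $\sum_I(-1)^{|I|+\operatorname{inv}(I)}$. Here $I$ ranges over sets of letters, and $\operatorname{inv}(I)$ counts the pairs in $I$ that are oppositely ordered in the two rows. Permutations with a single singularity have nonzero sign. Two of them with the same size and sign lie in the same class if neither is hyperelliptic. We use this only for the lower bound in Theorem B.

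**(F3)** [ST, Access Lemma]. In a binary search tree with at most $h$ nodes, let $\Phi$ be the sum over all nodes of $\log_2(\text{subtree size})$. Splaying a node of depth $D$ brings it to the root, leaves intact the subtrees hanging off its search path, and satisfies
$$D\le 3\log_2h+1+\Phi_{\rm before}-\Phi_{\rm after}.$$

## 2. Reductions

Each move or inverse move *displaces* one end. A *$Z$-path* is a path that never displaces an end of $Z$.

**Lemma 1 (lifting).** *Let $S$ be a set of letters containing the last letter of each row of $\pi$, with $\pi|_S$ irreducible. The* gap *of an end of a letter in $S$ is the maximal word of letters outside $S$ immediately before it. A move or inverse move of $\pi|_S$ that displaces an end with a gap of length $\ell$ lifts to a run of $\ell+1$ moves of $\pi$. Every end keeps its gap.*

*Proof.* Repeat the move until the end and its whole gap have been displaced. They arrive in their original order. ∎

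Thus runs lift to runs, and bounded gaps multiply lengths by a bounded factor. If $Z\in S$, then $Z$-paths lift to $Z$-paths.

**Lemma 2 (unshuffling).** *Partition a word $Y$ into subsequences $Y_1,Y_2$. There is a path from $(AYZ/ZYA)$ to $(AY_1Y_2Z/ZY_1Y_2A)$ that displaces each letter of $Y$ twice and displaces nothing else.*

*Proof.* In $(XYW/WYX)$, the move $T^{-1}$ transfers the first letter of $Y$ to the end of $X$, and $B^{-1}$ transfers it to the end of $W$. Reach $X=AY_1$, $W=ZY_2$ in this way. Then apply $B^{|Y_2|}$, followed by $T^{|Y_1|}$. ∎

### The cycle invariant

Define a permutation $\hat\rho$ of the letters as follows. Set $\hat\rho(A)=Z$. If $y$ has top predecessor $x$, let $\hat\rho(y)$ be the bottom successor of $x$. If $x$ is last in the bottom row, use instead the bottom successor of the last top letter.

The definition shows directly that $T$ preserves $\hat\rho$. So does $B$, because exchanging the rows inverts $\hat\rho$. This is the usual cycle invariant: a cycle of length $\ell$ corresponds to a singularity of order $\ell-1$, or $\ell-2$ if it contains $A$. The orders sum to $2g-2$, and primitivity means that $\hat\rho$ has no fixed point.

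A *bundle* is a maximal common factor of the two rows. At most $4g-2$ letters are not fixed by $\hat\rho$, and at most one fixed letter starts a bundle. Hence there are fewer than $4g$ bundles.

For a Rauzy class $C$, let $\kappa$ be the number of fixed points of $\hat\rho$. Let $C_0$ be the associated primitive class, and let $N+1=n-\kappa$ be its number of letters. Then $N=\Theta(g)$. To *inflate* a letter is to replace it in both rows by the same word of length $\kappa+1$. For standard $\pi_0\in C_0$, let $\pi_0^+$ be the result of inflating $Z$.

**Lemma 3.** *Every $\pi\in C$ is at graph distance $O(n)$, and at alternation distance $O(g)$, from the set $\{\pi_0^+:\pi_0\in C_0\text{ standard}\}$. Inflating the last top letter of any element of $C_0$ gives an element of $C$.*

*Proof.* Draw an arrow from each letter to its successor in each row. The letters reachable from the two last letters form a suffix of both rows, so by irreducibility all letters are reachable.

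Take a shortest path $x_0,\dots,x_L$ from a last letter to $\{A,Z\}$. Suppose $L\ge1$ and, by symmetry, that $x_0$ is last in the top row. The move $T^{-1}$ makes $x_1$ last in the bottom row. Afterwards $x_2$, if present, is a successor of $x_0$ or $x_1$, and the later arrows are unchanged. So $L$ decreases. When $L=0$, one run gives a standard permutation. In total this takes $O(n)$ moves.

To use only $O(g)$ runs, apply this procedure to the last letters of the bundles and lift it. The result has the form $(XuW/WvX)$, and two more runs make it standard.

Now start from $(AuZ/ZvA)$. A run of $B^{-1}$ appends the longest common prefix of $u$ and $v$ to $Z$. We obtain a word $W$ that ends the top row and begins the bottom row. Rotate the rest of the bottom row once around using $T$. Whenever a bundle $x_1\cdots x_j$ reaches its end, apply $T^{j-1}$ and then $B^{-(j-1)}$. This appends $x_2\cdots x_j$ to $W$ in both rows. The result is some $\pi_0^+$, and the cost is $O(n)$ moves in $O(g)$ runs.

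For the last assertion, lift a path from the given element of $C_0$ to $\pi_0$, and apply the preceding paragraph. ∎

### Pairs and switches

Encode a standard permutation $(AuZ/ZvA)$ by the *pair* of cycles $\sigma=(0\,u)$ and $\tau=(0\,v)$. The new letter $0$ is the *root*. Products are composed from right to left. The permutation
$$\rho=\tau\sigma^{-1}$$
is $\hat\rho$ with $A$ and $Z$ merged into $0$. It is even. Call the pair *reversed* if $\tau=\sigma^{-1}$.

Suppose $x,y,z$ occur in this cyclic order in both cycles, and put $\gamma=(x\,y\,z)$. The *switch* $\gamma$ replaces the pair by $(\sigma\gamma,\tau\gamma)$. It exchanges the arcs $(x,y]$ and $(y,z]$ in both cycles, and it preserves $\rho$.

**Lemma 4.** *A switch of a pair on $N$ letters is realised by a $Z$-path with $O(1)$ runs and $O(N)$ moves.*

*Proof.* By Lemma 1, we may delete all letters of the pair except $0,x,y,z$. If the switch involves $0$, or if $u=v$, use Lemma 2. Otherwise, after cyclically renaming the letters and possibly exchanging $u$ and $v$, we have $(u/v)=(xyz/yzx)$. The switch is then the composite
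$$(xyz/yzx)\to(zxy/zyx)\to(xzy/yxz)$$
of two switches involving $0$. ∎

For a letter $x$, put $p=\sigma^{-1}(x)$ and let $I_x=[\rho(x),x]$ be the $\tau$-arc from $\tau(p)=\rho(x)$ to $x$. If $r\notin I_x$, we can *slide $x$ after $r$*. This is the switch $(p\,x\,r)$, or the identity if $r=p$. In $\sigma$ it moves the single letter $x$ to just after $r$. In $\tau$ it moves the arc $I_x$ to just after $r$.

If $\sigma(q)=x$, *freezing $q\to x$* means deleting $q$ from both cycles. The new invariant is
$$\rho'=(q\ \rho(x))\,\rho\,(q\ x),\tag{1}$$
restricted to the remaining letters. Equivalently, it is $\rho\,(q\ x)$ with $q$ removed from its cycle. It depends only on $\rho,q,x$, and only the cycles containing $q$ or $x$ change. A switch of the smaller pair is also a switch of the larger pair, and it preserves $\sigma(q)=x$.

## 3. Three combinatorial lemmas

**Lemma 5.** *Suppose $\rho$ has no fixed point and the pair is not reversed. If $q\notin\{x,\rho(x)\}$, then at most four switches achieve $\sigma(q)=x$.*

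*Proof.* In this proof write $\sigma=(q\,u)$ and $\tau=(q\,v)$. If $y$ precedes $z$ in both words, let $\langle y,z\rangle$ be the switch $(q\,y\,z)$. In each word it exchanges the prefix ending at $y$ with the following factor ending at $z$. Assume $p=\sigma^{-1}(x)\ne q$. Then
$$u=UpX,\qquad v=VpY,$$
where $X$ begins with $x$ and $Y$ begins with $\rho(x)$. In each case below we assume that the earlier cases do not apply.

*Case 1: $X$ and $Y$ share a letter $r$.* The switch $\langle p,r\rangle$ finishes.

Otherwise the letters of $X$ lie in $V$, and those of $Y$ lie in $U$. Call the letters common to $U$ and $V$ *middle* letters.

*Case 2: a middle letter $m$ follows some $y\in Y$ in $u$ and precedes some $z\in X$ in $v$, or symmetrically with the rows exchanged.* After $\langle m,z\rangle$, the letter $y$ is after $x$ in $u$, and is still at or after $\rho(x)$ in $v$. We are in Case 1.

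If neither case applies, then
$$u=M_1Y'M_2\,pX,\qquad v=M_1'X'M_2'\,pY,$$
where primes denote rearrangements.

*Case 3: there is a middle letter.* If $M_1$ is nonempty, let $m,m'$ be the first letters of $M_1,M_1'$. Otherwise let them be the last letters of $M_2,M_2'$. They are distinct because $\rho$ has no fixed point. The switch $\langle m,p\rangle$ leaves $X$ and $Y$ unchanged. In the first situation it puts $m'$ before $Y'$ in $u$ and after $X'$ in $v$. In the second it puts $m'$ after $Y'$ and before $X'$. We are in Case 2.

*Case 4: there is no middle letter.* The pair is not reversed, so some $y$ precedes some $z$ in both words. These letters lie both in $X$ or both in $Y$. The switch $\langle y,z\rangle$ makes $z$ a middle letter, so an earlier case applies. ∎

When $\rho$ has a 2-cycle, slides suffice.

**Lemma 6.** *Suppose $q\notin\{x,\rho(x)\}$, and $\rho$ has a 2-cycle $(e\,e')$ containing neither $q$ nor $x$. Then at most three slides, none of them a slide of the letter $q$, achieve $\sigma(q)=x$.*

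*Proof.* If $q\notin I_x$, slide $x$ after $q$. Otherwise $F=\{\rho(x),q,x\}$ has three elements, and it suffices to reverse their cyclic order in $\tau$ using two slides.

If an arc $I_z$ contains exactly one element of $F$, then sliding $z$ after the next element of $F$ reverses this order. So we need to produce such an arc, with $z\neq q$, using at most one slide.

The arcs $I_e=[e',e]$ and $I_{e'}=[e,e']$ partition $F$. If both meet $F$, one of them is the required arc. We may therefore assume that $J=I_e$ misses $F$.

The set $J$ is not $\rho$-invariant. Indeed, if it were, then
$$\sigma(J\setminus\{e\})=\rho^{-1}(J\setminus\{e'\})=J\setminus\{e\},$$
which is impossible because $\sigma$ is a single cycle. Choose $z\in J$ with $\rho(z)\notin J$, and note that $z\ne q$. Let $f$ be the first element of $F$ at or after $\rho(z)$ in $\tau$. Slide $e$ after $f$. Now $I_z\cap F=\{f\}$. ∎

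**Lemma 7.** *Let $\rho$ be even and without fixed points. List its cycles as $C_1,\dots,C_m$ in any order with $0\in C_m$. Choose $e_i\in C_i$, with $e_m=0$. There is a pair with invariant $\rho$ of the form*
$$u^*=D_1\cdots D_r,\qquad v^*=\bar D_1\cdots\bar D_r,$$
*where the blocks $D_j$ have length $1$, $2$ or $3$, and no two consecutive blocks have length $1$. For each $i$, the nonroot letters of $\{e_i\}\cup C_{i+1}\cup\dots\cup C_m$ are among the last $3+\sum_{j>i}|C_j|$ letters of $u^*$.*

*Proof.* Let $\varepsilon_i\in\{0,1\}$ be the parity of $\sum_{j\le i}(|C_j|-1)$, so that $\varepsilon_0=\varepsilon_m=0$. The number $|C_i|-1-\varepsilon_{i-1}-\varepsilon_i$ is even and at least $-1$. Write it as $2h_i$, with $h_i\ge0$.

Take the cyclic word $H_1G_1\cdots H_mG_m$, where $H_i$ consists of $h_i$ blocks of length 2, and $G_i$ is one block of length $1+2\varepsilon_i$. The block $G_m=G_0$ is the root. Let $\sigma^*$ be this cycle, and let $\tau^*$ be obtained by reversing each block.

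If $H_i=a_1b_1\cdots a_hb_h$, then $\tau^*(\sigma^*)^{-1}$ has a cycle visiting, in order:

* the first letter of $G_i$, and then $a_h,\dots,a_1$;
* the middle letter of $G_{i-1}$, if $\varepsilon_{i-1}=1$;
* $b_1,\dots,b_h$;
* the last letter of $G_i$, if $\varepsilon_i=1$.

This cycle has length $|C_i|$. Label it by $C_i$, starting with $e_i$. Two consecutive blocks of length 1 would give a fixed point. ∎

## 4. Performing many slides quickly

**Proposition 8.** *Let $k\ge1$ and $s=12k+4$. Consider a pair on $N$ letters with*
$$u=a_1b_1\cdots a_sb_s\,u',\qquad v=b_1a_1\cdots b_sa_s\,v'.$$
*The result of any sequence of at most $k$ slides $(p\,x\,r)$, with $p,x,r$ always letters of $u'$, can be reached by a $Z$-path of length $O(N+k\log(k+1))$.*

The proof occupies this section.

### 4.1 Encoding permutations by trees

A *code* is a partition of the letters into *openers*, *closers* and *idle* letters, together with three words:

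* $f^+$, an ordering of the closers and idle letters;
* $f^-$, an ordering of the openers and idle letters;
* $w$, an ordering of the openers and closers, which begins with the opener $Z$ and ends with a closer.

A *left term* is an opener or a compound. A *right term* is a closer or a compound. A *compound* is an expression $[PQ]$, where $P$ is a left term and $Q$ is a right term. A *configuration* of the code is an expression
$$P_1\cdots P_i\mid Q_j\cdots Q_1\qquad(i,j\ge1)$$
that spells $w$, with left terms before the bar and right terms after it. Every compound in it, at any depth, occurs either as a left term or as a right term.

A configuration represents a permutation. Start with the rows $(f^+/f^-)$, and process all compounds $[PQ]$ from the inside out.

* If $[PQ]$ occurs as a left term, insert $\operatorname{last}(Q)$ in the bottom row immediately after $\operatorname{first}(P)$.
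* If $[PQ]$ occurs as a right term, insert $\operatorname{first}(P)$ in the top row immediately after $\operatorname{last}(Q)$.

Finally, append $\operatorname{first}(P_1)\cdots\operatorname{first}(P_i)$ to the top row, and $\operatorname{last}(Q_1)\cdots\operatorname{last}(Q_j)$ to the bottom row. Each letter now occurs once in each row.

By construction, the following rewritings are Rauzy moves:
$$\cdots P\mid Q\,Q'\cdots\ \xrightarrow{T}\ \cdots[PQ]\mid Q'\cdots,$$
$$\cdots P'P\mid Q\cdots\ \xrightarrow{B}\ \cdots P'\mid[PQ]\cdots.$$
Neither they nor their inverses displace $Z$. A compound next to the bar can cross it in two moves, unless it is the only term on its side.

**Lemma 9 (rebracketing).** *Suppose two configurations of one code are built from the same sequence of $m$ terms, each a letter or an intact compound. Then they are joined by $O(m)$ of these moves and their inverses.*

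*Proof.* First suppose that the $m$ terms are letters. Apply $B$ until one term remains on the left. Then apply $T^{-1}$ until that term is $Z$. Repeat the following step until only one letter remains on the right.

* If the first right term is a letter, apply $T$.
* If it is $[PQ]$, open it with $B^{-1}$. If $P$ is a compound, carry $P$ back to the right of the bar.

Each step costs at most three moves and reduces the total number of letters and compounds on the right. On the left, each opener starts a new term, and each closer is attached to the latest term. So the final configuration depends only on $w$.

In general, replace each intact compound $[PQ]$ by $[yx]$, with a new opener $y$ and a new closer $x$. Find a path as above, and substitute $P$ for $y$ and $Q$ for $x$ throughout. ∎

We also note that any sequence of at least two terms, beginning with a left term and ending with a right term, can be bracketed into a compound. To do so, repeatedly combine a left term with a right term that immediately follows it.

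### 4.2 Changing the code

Let $p,x$ be closers, with $x$ immediately after $p$ in $f^+$ and $x$ not last in $w$. Let $yWx$ be a factor of $w$ that begins with an opener $y$ and does not contain $p$. The *exchange* $(y,x,p)$ changes the code as follows.

* In $w$, replace $yWx$ by $y$, and replace $p$ by $xWp$.
* Make $x$ an opener, delete it from $f^+$, and insert it immediately after $y$ in $f^-$.

**Lemma 10.** *Suppose a configuration contains a compound spelling $yWx$ that occurs as a left term. Replace it by $y$, and replace $p$ by $xWp$ with the same bracketing. The resulting configuration of the new code represents the same permutation.*

*Proof.* Let the compound be $[PQ]$. No larger term ends with $x$, and no larger term begins with $p$. Hence the replacement does not affect the insertions made by outside compounds, or the appended letters.

Before the change, the bottom row contains, consecutively: $y$, the letters inserted after $y$ by larger compounds, $x$, and the letters inserted after $y$ within $P$. After the change the same sequence appears, with $x$ now supplied by $f^-$.

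Before the change, the top row contains, consecutively: $p$, the letters inserted after $p$, $x$, and the letters inserted after $x$ within $Q$. After the change the same sequence appears, with $x$ now inserted by the right term $xWp$. All other insertions are unchanged. ∎

For a closer $z$, let $\delta(z)$ be the number of consecutive closers immediately following $z$ in $w$. The *weight* of the exchange $(y,x,p)$, and of its inverse, is $\delta(x)+\delta(p)$, computed in the code where $x$ is a closer.

**Lemma 11.** *Consider a sequence of $m$ exchanges and inverse exchanges of total weight $M$. Suppose every code in the sequence has $O(N)$ letters, at most $h$ openers (where $h\ge2$), and at most three consecutive openers in $w$. Then any configuration of the first code is joined to any configuration of the last by a $Z$-path of length*
$$O\big(N+M+(h+m)\log h\big).$$

*Proof.* Factor $w$ into *atoms*, each a maximal string of openers followed by a maximal string of closers. Bracket an atom $y_1\cdots y_ax_1\cdots x_b$ by first forming $[\cdots[[y_ax_1]x_2]\cdots x_b]$ and then attaching $y_{a-1},\dots,y_1$ on the left.

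Atoms are compounds, so any binary tree with the atoms as its ordered leaves gives a compound $[PQ]$. Call the configuration $P\mid Q$ *normal*. The internal nodes of the tree correspond to the boundaries between atoms, and they form a search tree with fewer than $h$ nodes. Give it the potential $\Phi$ of (F3), so that $0\le\Phi\le h\log_2h$.

By Lemma 9, reaching a normal configuration at the start, and the prescribed configuration at the end, costs $O(N)$. It remains to pass between normal configurations of consecutive codes at amortised cost $O(\log h+\text{weight})$.

Consider an exchange $(y,x,p)$ from $w$ to $w'$. Call an atom of $w$ *affected* if it contains $y$, $x$, $p$ or the letter after $x$. The other atoms form $O(1)$ intervals. Each of these is also an interval of whole atoms of $w'$. The remaining atoms of $w'$ are bounded in number, since they contain only $O(1)$ openers.

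Splay the boundaries of these intervals from left to right. Bring the first to the root, the second to the root of its right subtree, and so on. Each interval is now a subtree. By Lemma 9, a splay of depth $D$ costs $O(D+1)$ moves. By (F3), the amortised cost of this step is $O(\log h)$.

In each affected atom, define the *stub* as the factor that starts at its last opener and ends just before the first of $x,p$ in that atom. If neither occurs, the stub runs to the end of the atom. Each stub is a term. Decompose the configuration into the unaffected intervals, the stubs, and the remaining single letters. This gives $O(1+\delta(x)+\delta(p))$ terms. Both $x$ and $p$ are single terms, and $yWx$ is a concatenation of terms.

Rebracket these terms so that $yWx$ is a compound occurring as a left term. This is possible: bracket $yWx$, and then bracket the whole word with $yWx$ treated as an opener. Apply Lemma 10.

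The terms survive, except that $y$ is replaced by $x$ in a stub beginning with $y$. Each compound stub is still one opener followed by closers. It is therefore a subterm of the prescribed bracketing of its new atom. Rebracket once more to obtain a normal configuration of $w'$, keeping the unaffected intervals intact.

The two rebracketings cost $O(1+\text{weight})$. Only $O(1)$ nodes of the new search tree lie outside the intact subtrees, so $\Phi$ increases by $O(\log h)$. For an inverse exchange, isolate the same intervals in $w'$ and run the rebracketings backwards. Summing the amortised costs proves the lemma. ∎

### 4.3 Transfers

Let $p,x,r$ be distinct closers, with $x$ immediately after $p$ in $f^+$ and $x$ not last in $w$. Suppose they occur in $w$ in the cyclic order $x,p,r$. The *transfer of $x$ to $r$* moves $x$ to just after $r$ in $f^+$. It also moves the cyclic segment $[x,p)$ of $w$ to just before $r$. The new word is again read starting at $Z$.

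**Lemma 12.** *Suppose $p$ is immediately followed by an opener in $w$. Then the transfer is an exchange followed by an inverse exchange. Their total weight is $\delta(x)+\delta(p)$ before the transfer, plus $\delta(x)+\delta(r)$ after it.*

*Proof.* If the linear order is $x,p,r$, the words before and after the transfer are
$$Z\,W_1\,x\,W_2\,p\,W_3\,r\,W_4\quad\text{and}\quad Z\,W_1\,p\,W_3\,x\,W_2\,r\,W_4.$$
The exchanges $(Z,x,p)$ and $(Z,x,r)$, respectively, take them to the same code, with word $Z\,W_2\,x\,W_1\,p\,W_3\,r\,W_4$. The order $r,x,p$ is the inverse of this case.

If the order is $p,r,x$, the two words are
$$Z\,W_1\,p\,y\,W_2\,r\,W_3\,x\,W_4\quad\text{and}\quad Z\,W_1\,r\,W_3\,p\,y\,W_2\,x\,W_4,$$
where $y$ is an opener. The exchanges $(y,x,p)$ and $(y,x,r)$ take them to the same code, with word $Z\,W_1\,x\,W_2\,r\,W_3\,p\,y\,W_4$. ∎

If $w$ has no two adjacent openers, the intermediate word has at most three consecutive openers. Indeed, the only possible new adjacencies between openers are just after the opener used in the exchange and just before $x$.

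### 4.4 Proof of Proposition 8

**Preparing a code.** Apply Lemmas 1 and 2 to the letters $A,Z,b_1,\dots,b_s$, putting the $b_i$ with even index first. The top gap of $b_i$ is $a_i$, and for $i>1$ its bottom gap is $a_{i-1}$. So this costs $O(s)$ moves. Then apply $T$ once.

Delete the $a_i$ with even index. They form gaps of length at most one, so by Lemma 1 they affect the cost by at most a factor of two. Put $h=6k+1$, $c_j=b_{2j+1}$ for $0\le j\le h$, and $y_j=a_{2j+1}$ for $1\le j\le h$. The permutation is now
$$\big(F\;c_0\,y_1c_1\cdots y_hc_h\;u'\,Z\ \big/\ Z\;G\;c_0c_1\cdots c_h\;v'\big),$$
where
$$F=A\,b_2b_4\cdots b_s\,a_1,\qquad G=A\,a_1b_2\,a_3b_4\cdots a_{s-1}b_s.$$

Declare the letters of $F$ idle, declare $Z,y_1,\dots,y_h$ openers, and declare all other letters closers. Take
$$f^+=F\,c_0\cdots c_h\,u',\qquad f^-=ZG,\qquad w=Z\,\overline{v'}\,c_hy_h\cdots c_1y_1\,c_0.$$
The permutation is represented by the configuration
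$$Z\mid\overline{v'}\;c_h\,[y_hc_{h-1}]\cdots[y_1c_0].$$

**Riders.** Identify $c_0$ with the root of the pair $((0\,u'),(0\,v'))$. Call each $(c_j,y_j)$, for $j\ge1$, a *rider*. We use the codes obtained from the words $Fc_0u'$ and $Z\overline{v'}c_0$ by distributing the riders among the letters of this pair. A letter $z$ carrying riders $j_1,\dots,j_l$ is replaced by
$$z\,c_{j_1}\cdots c_{j_l}\ \text{ in }f^+,\qquad c_{j_l}y_{j_l}\cdots c_{j_1}y_{j_1}\,z\ \text{ in }w.$$
Its *tip* is $c_{j_l}$, or $z$ itself if it carries no rider. Initially the root carries all the riders.

In these codes no two openers are adjacent. Each $c_j$ with $j\ge1$ is followed by an opener, so $\delta(c_j)=0$. If $z$ carries a rider, transferring the tip of $z$ to the tip of $z'$ simply moves the last rider of $z$ to $z'$.

Call a letter *used* if it is $p$, $x$ or $r$ in one of the given slides. Let $K$ consist of the used letters and their immediate predecessors in the initial word $v'$. Then $|K|\le6k<h$.

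Move one rider from the root to each letter of $K$, in the order of $v'$. In these transfers, the only nonzero contribution to the weight is $\delta(r)$ for the receiving letter $r$. This counts only letters up to the nearest rider on its right in $w$. So the total weight is $O(N)$.

A slide changes the $\tau$-successors only of used letters. Hence the $\tau$-predecessor of a used letter always lies in $K$ or is the root. In either case it carries a rider.

**Performing a slide $(p\,x\,r)$.** In $f^+$, the letter $x$ follows the tip of $p$. In $w$, the cyclic segment from $x$ up to the tip of $p$ is the reverse of $I_x$, together with the riders of its letters other than $x$. It also contains $Z$ if $I_x$ contains the root.

Transferring $x$ to the tip of $r$ therefore performs the slide, and leaves the rider of $x$ attached to $p$. A second transfer returns that rider to $x$. Lemma 12 applies to both transfers. Their weights are bounded, because each rider letter has $\delta=0$, and $\delta(x)=1$ since the predecessor of $x$ carries a rider.

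**Finishing.** After the last slide, return the riders to the root, each to its original place. Since the order of $v'$ has changed, we must check the weight of doing so in the reverse of the placement order.

The slides cut $v'$ only immediately after used letters. If riders were simply removed in the original order, long strings of closers could be counted repeatedly. We avoid this by first permuting the riders among the letters of $K$. Two riders can be swapped by three transfers, using the root as temporary storage. In each such transfer, $\delta(p)$ or $\delta(r)$ at a letter $z\in K$ counts only the letters from $z$ to the next letter of $K$, or to the root, with at most one further such interval when that letter's rider is in storage.

Carry out the permutation cycle by cycle. Store one rider at the root, repeatedly fill the vacant letter with the rider it should receive, and finally use the stored rider. Each letter of $K$ loses a rider once and gains one once, and only one letter of $K$ is vacant at a time. Thus each interval between consecutive letters of $K$ is counted $O(1)$ times, and the total weight is $O(N)$. In a transfer that moves a rider, the segment $[x,p)$ is just $c_jy_j$. The order $p,r,x$ therefore never occurs, and the proof of Lemma 12 applies without its hypothesis on $p$.

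Choose this permutation so that the riders are arranged as the placement procedure would arrange them for the new word $v'$. Now run that procedure backwards, again with total weight $O(N)$.

Altogether we have used $O(k)$ exchanges and inverse exchanges, of total weight $O(N)$, with $O(k)$ openers. Lemma 11 gives a $Z$-path of length $O(N+k\log(k+1))$.

Finally, restore the deleted $a_i$, and undo the move $T$ and the unshuffle. The letter $a_s$ is in its correct gap, because slides not involving the root do not change the first letter of $v'$. ∎

## 5. Upper bounds

**Proposition 13.** *Let $N$ be sufficiently large. Let $\rho$ be a permutation of $N$ letters with no fixed point other than possibly $0$. There is a set $\mathcal T_\rho$ of $O(1)$ pairs with the following properties.*

1. *Every non-hyperelliptic pair with invariant $\rho$ is joined to a member of $\mathcal T_\rho$ by $O(N)$ switches, and also by a $Z$-path of length $O(N\log N)$.*
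2. *Each member has the form $u=D_1\cdots D_r\,u'$, $v=\bar D_1\cdots\bar D_r\,v'$, with blocks as in Lemma 7 and $|u'|=O(1)$.*

*Proof.* All choices of frozen letters below depend only on $\rho$. We keep the name $\rho$ after each freezing.

**Step 1: produce a 2-cycle that avoids the root.** If $\rho(0)=0$, slide $0$ after a chosen letter $q$ and freeze $q\to0$. By (1), there is now no fixed point. By (F1), the pair is not reversed.

Suppose $x$ lies in a cycle of length $\ell\ge5$. To *cut at $x$*, use Lemma 5 to achieve $\sigma(\rho^3x)=x$, and freeze this edge. By (1), the cycle is replaced by the 2-cycle $(\rho x\ \rho^2x)$ and a cycle of length $\ell-3$ containing $x$. Use the first of the following rules that applies.

* If the root's cycle has length at least 8, put $x=\rho^{-1}(0)$ and cut twice at this letter.
* If some other cycle has length 2, do nothing.
* If some other cycle has length at least 5, cut at a letter $x$ in it.
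* Otherwise choose $q,x$ in two different nonroot cycles. Achieve and freeze $q\to x$, which merges them into a cycle of length 5, 6 or 7. Then cut at $x$.

No fixed point is created. At every application of Lemma 5 after the first, $\rho$ has a cycle of length at most 7. The pair is then not reversed, since a reversed pair has $\rho=\sigma^{-2}$, whose cycles each contain at least half the letters. So Lemma 5 always applies.

We have used $O(1)$ switches and deleted at most three letters. The root's cycle now has length at most 7, and there is a 2-cycle $(e\,e')$ avoiding the root.

Apply Lemma 7, listing last the cycle of $x$ (if there was a cut, with chosen letter $x$), then $(e\,e')$, then the root's cycle. This gives a target pair $(\sigma^*,\tau^*)$. The letters $e,e'$ are among the last $O(1)$ letters of $u^*$. So are all nonroot letters whose gaps contain deleted letters. Indeed, freezing $q\to x$ puts $q$ in the top gap of $x$ and the bottom gap of $\rho(x)$.

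By Lemma 1, we may ignore the deleted letters from now on, at the price of a constant factor.

**Step 2: sort.** Write $\sigma^*=(z_0z_1z_2\cdots)$ with $z_0=0$. At stage $j$ we have $\sigma(z_i)=z_{i+1}$ for all $i<j$. Stop when $z_{j+1}\in\{e,e'\}$.

Otherwise, temporarily freeze these $j$ edges. By (1), the resulting invariant $\rho_j$ is the same as for the target, and it still contains $(e\,e')$. Also $\rho_j(z_{j+1})\ne z_j$, since $\rho_j(z_{j+1})$ is the successor of $z_j$ in the restriction of $\tau^*$.

Lemma 6 now achieves $\sigma(z_j)=z_{j+1}$ in at most three slides. None of them slides $z_j$, so each moved letter has the same $\sigma$-predecessor before and after freezing. They are therefore also slides of the unfrozen pair, and they do not involve $z_0,\dots,z_{j-1}$.

At stage $j$, both $\sigma$ and $\tau=\rho\sigma$ agree with the target on $z_0,\dots,z_{j-1}$. So both words begin with all the target blocks contained in $z_1\cdots z_{j-1}$. When we stop, only $O(1)$ letters remain unsorted. Since $\sigma$ determines $\tau$, there are $O(1)$ possible outcomes. Restoring the deleted letters gives $\mathcal T_\rho$, property 2, and the bound of $O(N)$ switches.

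**Step 3: group the slides.** Perform the first 1000 stages by Lemma 4. At a stage $j\ge1000$, group together the next $m=\lfloor j/200\rfloor$ stages, or all remaining stages if there are fewer. They use at most $k=3m$ slides.

The sorted prefix contains at least $j/4-1\ge12k+4$ complete blocks of length at least 2. Take the shortest initial sequence of blocks that contains $12k+4$ of them. Keep the first and last letters of these longer blocks, and delete the other letters of this sequence. The resulting gaps have length at most one. By Proposition 8 and Lemma 1, the whole group costs $O(N+j\log N)$ moves.

The starting values $j$ grow geometrically. Hence there are $O(\log N)$ groups, and the sum of their starting values is $O(N)$. The total cost is $O(N\log N)$. ∎

We use the following observation. If every vertex of a connected graph is within distance $D$ of one of $m$ given vertices, then the diameter is less than $m(2D+1)$. Indeed, vertices spaced $2D+1$ apart on a geodesic must be close to different given vertices.

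**Upper bound in Theorem A.** Let $C$ be a Rauzy class. By Lemma 3, each vertex is within distance $O(n)$ of some $\pi_0^+$. If $C$ is hyperelliptic or $g$ is bounded, there are only $O(1)$ choices of $\pi_0$, so the diameter is $O(n)$.

Otherwise, label all the standard $\pi_0\in C_0$ so that they have the same $\rho$ and the same root. A $Z$-path from $\pi_0$ lifts to a path of the same length from $\pi_0^+$, because the extra letters lie in the gaps of $Z$. By Proposition 13, every vertex is within distance $O(n+g\log g)$ of one of $O(1)$ vertices of $C$. The observation gives the bound.

In an extended class, first standardise. Two runs, one ordinary and one mirrored, take
$$(Au_1xu_2Z/Zv_1xv_2A)\quad\text{to}\quad(xu_2Au_1Z/Zv_2Av_1x).$$
So in $O(n)$ moves we can put the root in a longest cycle of $\rho$. The cycle type of $\rho$ is constant on the extended class. Hence the rooted type is now fixed, and the same argument applies. ∎

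**Upper bound in Theorem B.** Repeat the argument for the alternation distance, using Lemmas 3 and 4 and the $O(N)$ switches of Proposition 13. The alternation diameter is $O(g)$. A run rotates a suffix of one row, so it equals fewer than $n$ forward moves. ∎

## 6. Lower bounds

### 6.1 The graph distance

It suffices to treat large $n$, since every class with $n\ge3$ has at least two vertices. For an extended class, apply the following estimates to any Rauzy class inside it.

**Marked points.** A move, ordinary or mirrored, changes the length of the longest bundle by at most one. For example, $T$ can only remove the displaced letter from the end of one bundle and add it to the start of another.

The permutation $\pi_0^+$ has a bundle of length $\kappa+1$. After $B^{\lfloor\kappa/2\rfloor}$, the longest bundle has length $\lceil\kappa/2\rceil+1$. Hence the diameter is at least $\lfloor\kappa/2\rfloor$.

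**Counting.** Degrees are bounded, so the diameter is $\Omega(\log|C|)$. By Lemma 3, $|C|\ge|C_0|$. In the hyperelliptic case, (F1) gives $\log|C_0|=\Omega(g)$ for large $g$.

Suppose $C_0$ is non-hyperelliptic and $g$ is large. Choose a member of $\mathcal T_\rho$ in $C_0$. Let $a_i,b_i$, for $1\le i\le s$, be the first and last letters of its blocks of length at least 2. Then $s=\Theta(N)$.

Repeated unshuffling puts the $b_i$ in any order. The top end of $a_i$ travels with $b_i$, and its bottom end travels with $b_{i+1}$. Thus the $m=\lfloor s/2\rfloor$ letters $a_i$ with $i<s$ odd can be made to form any of the $m!$ patterns. A permutation on $N+1$ letters contains at most $2^{N+1}$ patterns. Therefore
$$|C_0|\ge m!/2^{N+1},\qquad\text{so}\qquad\log|C_0|=\Omega(g\log g).$$

Since $n\le\kappa+4g$, these estimates complete the proof of Theorem A. ∎

### 6.2 The directed distance

The *bandwidth* of a permutation is the largest difference between the positions of the two ends of a letter.

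**Lemma 14.** *There is an absolute constant $\omega$ such that every primitive class contains a permutation of bandwidth at most $\omega$.*

*Proof.* We may assume that the genus is large.

*Hyperelliptic classes.* Start from $(1\,2\cdots m\,/\,m\cdots2\,1)$, and apply $B$ followed by $T$, a total of $i=\lfloor m/2\rfloor-1$ times. By induction on $i$, the rows begin with
$$1,\ m,\ 2,\ m-1,\ \dots,\ i,\ m-i+1$$
and
$$m,\ m-1,\ 1,\ m-2,\ 2,\ \dots,\ m-i,\ i.$$
At most three entries remain in each row, so the bandwidth is bounded. This handles $\mathrm{Id}$. For $\mathrm{Id}'$, lift the same path. The extra letter lies in the gaps of $1$ and $m$, whose ends are all near the start of the rows.

*Other classes.* Take the permutation and the letters $a_i,b_i$ of §6.1. Put $h=s+1$, $b_h=A$ and $a_h=Z$. The restriction to these $2h$ letters is
$$\Pi=(A\,a_1b_1\cdots a_sb_s\,Z\ /\ Z\,b_1a_1\cdots b_sa_s\,A).$$
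Its gaps are bounded, and each omitted letter has both ends in gaps of $\{a_i,b_i\}$ for a single index $i$. Its invariant $\hat\rho$ is the cycle $(b_1\cdots b_h\,a_h\cdots a_1)$. It is non-hyperelliptic by (F1).

For $\theta\in\mathfrak S_h$, define
$$\Pi_\theta=\big(x_1y_{\theta(1)}\cdots x_hy_{\theta(h)}\ \big/\ y_1x_{\theta^{-1}(1)}\cdots y_hx_{\theta^{-1}(h)}\big).$$
This is irreducible if $\theta$ preserves no proper initial interval. Its invariant is then the cycle $(x_h\cdots x_1\,y_1\cdots y_h)$.

In the sum defining its sign, sets containing both of $x_i,y_{\theta(i)}$ cancel against sets containing neither. Only the sets with exactly one letter from each such pair remain. So the sum is $2^h(-1)^h\operatorname{sgn}\theta$.

Partition $\{1,\dots,h\}$ into intervals with lengths $L_j\in[30,60]$. Let $\theta_1$ preserve each interval and exchange its two endpoints, acting arbitrarily on the interior. Let $\theta_2$ exchange the right endpoint of each interval with the left endpoint of the next. Put $\theta=\theta_2\theta_1$.

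Then $|\theta(i)-i|\le60$. Moreover, $\theta$ sends each left endpoint to the next one, and the last to $h$, so it preserves no proper initial interval. The number of such $\theta$ of either sign is
$$\tfrac12\prod_j(L_j-2)!\ \ge\ 4^h\ >\ |\mathrm{Id}_{2h}|.$$
Hence some $\Pi_\theta$ is non-hyperelliptic and has the same sign as $\Pi$. By (F2), a path joins $\Pi$ to it. Since $A$ and $\hat\rho$ are invariant, the labels at the end of this path are $x_i=b_{h+1-i}$ and $y_i=a_{h+1-i}$.

Lift the path, and give each omitted letter the index of its gaps. Both rows are now ordered by decreasing index up to a bounded error, and each index has $O(1)$ letters. So each letter is oppositely ordered with only $O(1)$ others, and the bandwidth is bounded. ∎

**Lower bound in Theorem B.** For bounded $g$, use Theorem A. For large $g$, take the permutation of Lemma 14 in $C_0$ and inflate its last top letter. By Lemma 3, the result $\pi$ lies in $C$. Put $M=\lfloor N/2\rfloor$. Any letter with an end in the first $M$ positions has its two positions differing by at most $\omega$.

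Take any directed path from $\pi$ to a standard permutation, and append one move $B$, whose winner is $A$. For $j\le M$, let $t_j$ be the number of moves before the first move whose winner has an end in a position at most $j$. These times exist and are nonincreasing in $j$. Up to time $t_j$, the first $j$ positions of both rows are unchanged.

Suppose $j+\omega\le M$. At time $t_j$, the next winner has one end in its original position, which is at most $j$, and its other end in position $n$. That other end started in a position at most $j+\omega$, and it was still there at time $t_{j+\omega}$. A forward move increases the position of any end by at most one. Therefore
$$t_j-t_{j+\omega}\ge n-j-\omega\ge n-M.$$
Summing over $j=1,1+\omega,1+2\omega,\dots$ shows that the original path has length at least
$$t_1\ge\Big\lfloor\frac{M-1}{\omega}\Big\rfloor(n-M)=\Omega(gn).$$
This completes the proof of Theorem B. ∎
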